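\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\alph*)}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}{Condition}
\renewcommand{\thecondition}{\Alph{condition}}

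\title{\bf Gromov-Wasserstein Barycenter Surrogates:\\ A Short Proof of the Distributional Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steinkamp, Rodriguez, Otte and Munk (2026) compare finitely many metric measure spaces through the Wasserstein barycenter of their distance distributions. Their main result is the limit law of the resulting statistic, under the null hypothesis and under alternatives. We give a short proof of this result, trimmed and untrimmed, under the original assumptions. The key step is a sub-Gaussian tail bound for a single $U$-quantile, with a scale that is free of the sample size and integrable in the quantile level. It reduces all cases to Hoeffding's central limit theorem in finite dimensions, so that neither empirical process theory nor a functional delta method is needed. The argument also covers the exponents $1<p<2$ under the alternative and untrimmed local alternatives.
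\end{abstract}

\section{Introduction}

Protein domains, surface meshes and similar geometric data are recorded in coordinates that have no meaning of their own. One way to compare such objects regardless of their pose is to compare the distributions of the distances between their points. \citet{SROM} built a test for several objects on this idea. Its asymptotic justification is long, mainly because the pairwise distances are dependent and their density typically vanishes at the ends of its support. In this article we show that one elementary inequality handles both difficulties.

\subsection{How to Model the Data}

An object is described by a \emph{metric measure space}, that is, a compact metric space with a Borel probability measure. Fix $m$ such spaces $(\mathcal X_i,d_i,\mu_i)$ and an arbitrary coupling $\mu$ of $\mu_1,\dots,\mu_m$. The data are i.i.d.\ vectors $X_k=(X_{1,k},\dots,X_{m,k})\sim\mu$, $1\le k\le n$, with $n\ge2$. The \emph{distance distribution} of the $i$-th space and its estimator are
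\[
U_i(y)=\PP\bigl(d_i(X_{i,1},X_{i,2})\le y\bigr),\qquad
U_{i,n}(y)=\binom n2^{-1}\sum_{k<l}\ind\bigl(d_i(X_{i,k},X_{i,l})\le y\bigr).
\]
Let $D_i<\infty$ be the right endpoint of the support of $U_i$. We write $Q_i=U_i^{-1}$ and $Q_{i,n}=U_{i,n}^{-1}$ for the left-continuous quantile functions and collect them in vectors $\Q$ and $\Q_n$. The $L^p$ distance between $Q_i$ and $Q_j$ is the \emph{second lower bound} (SLB) of \citet{Memoli} for the Gromov-Wasserstein distance between the two spaces.

\subsection{The Proposed Approach}

Fix $p\ge1$ and $\beta\in[0,1/2)$, and put $I=(\beta,1-\beta)$. For $x\in\R^m$ define
\begin{equation}\label{eq:H}
H(x)=\min_{y\in\R}\frac1m\sum_{i=1}^m|x_i-y|^p=\frac1m\sum_{i=1}^m|x_i-\Lambda_p(x)|^p .
\end{equation}
The minimizer $\Lambda_p(x)$ is unique for $p>1$. For $p=1$ we take the median $\Lambda_1(x)=\frac12(x_{(l_-)}+x_{(l_+)})$, where $l_-=\lfloor (m+1)/2\rfloor$ and $l_+=\lceil (m+1)/2\rceil$. The SLB barycenter statistic of \citet{SROM} and its population value are
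\[
T^p_{\beta,n}=\int_I H(\Q_n(t))\diff t,\qquad T^p_\beta=\int_I H(\Q(t))\diff t .
\]
The null hypothesis $H_0:U_1=\dots=U_m$ implies $T^p_\beta=0$.

We study the integrand at a fixed level $t$ and integrate only at the end. The basic object is the vector $\Y_n(t)=\sqrt n\,(\Q_n(t)-\Q(t))$, with coordinates $Y_{i,n}(t)$. The proof has three steps.
\begin{enumerate}[1.]
\item $Y_{i,n}(t)$ is sub-Gaussian on a scale $\sigma(t)$ that does not depend on $n$ (Proposition~\ref{prop:tail}).
\item At finitely many levels, $\Y_n$ is asymptotically normal (Lemma~\ref{lem:fidi}).
\item By the first step, the integral over $I$ is close to an average over finitely many random levels, uniformly in $n$ (Lemma~\ref{lem:int}). The second step applies to that average.
\end{enumerate}

\subsection{Main Results: Limit Distributions}

We work under Conditions 1.2 and 1.3 of \citet{SROM}, which read as follows. In both, $u_i$ denotes the derivative of $U_i$.

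\begin{condition}[Trimmed case]\label{cond:A}
We have $\beta>0$, and for some $\varepsilon>0$ each $U_i$ is $C^1$ with $u_i>0$ on $[Q_i(\beta)-\varepsilon,\,Q_i(1-\beta)+\varepsilon]$.
\end{condition}

\begin{condition}[Untrimmed case, with parameter $\theta\ge1$]\label{cond:B}
We have $\beta=0$, and each $U_i$ is $C^1$ on its support $[0,D_i]$, with $u_i>0$ on $(0,D_i)$. Moreover, there are constants $c_i$ and $\gamma_{i,1},\gamma_{i,2}>-1/\theta-1/2$ with
\[
Q_i'(t)\le c_i\,t^{\gamma_{i,1}}(1-t)^{\gamma_{i,2}},\qquad 0<t<1 .
\]
\end{condition}

In Condition~\ref{cond:B}, the existence of $Q_i'$ excludes an atom of $U_i$ at $0$. Thus $Q_i$ extends to a homeomorphism $[0,1]\to[0,D_i]$ with inverse $U_i$. Under either condition, $U_i(Q_i(t))=t$ and $u_i(Q_i(t))>0$ for all $t\in I$.

\paragraph{Limit Distribution under $H_0$.}
Theorem~\ref{thm:null} gives the limit of $n^{p/2}T^p_{\beta,n}$ for all $p\ge1$, under Condition~\ref{cond:A} or under Condition~\ref{cond:B} with $\theta=p$. This is Theorem 2.4 of \citet{SROM}.

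\paragraph{Limit Distribution under the Alternative.}
Theorem~\ref{thm:alt} gives the limit of $\sqrt n\,(T^p_{\beta,n}-T^p_\beta)$, under Condition~\ref{cond:A} or under Condition~\ref{cond:B} with $\theta=1$. This is their Theorem 2.6, with the restriction to $p\in\{1\}\cup[2,\infty)$ removed. As a supplement, Theorem~\ref{thm:local} recovers their Theorem 2.10 on local alternatives and extends it to $\beta=0$.

\medskip
Our subject is the limit law of the statistic. We do not reprove the function space limit theorems that serve as tools in their paper, nor its results on risk bounds, the bootstrap and classification.

\subsection{Related Work}

The limit laws are due to \citet{SROM}, and for two spaces to \citet{WPTM}. These papers contain the only earlier proofs that we know. The proof of \citet{SROM} starts from the theory of $U$-processes \citep{AG} and from Hadamard differentiability of the quantile map, in both the uniform and the $L^1$ norm. For $\beta=0$ under $H_0$, it adds tightness of a process indexed by the trimming level and a Skorohod representation, drawing on several lemmas of \citet{WPTM}. Under the alternative, it uses a limit theorem for the barycenter process and a sandwich argument. None of these steps is needed here.

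For independent observations, \citet{Mason} proved convergence of weighted quantile processes in $L^2(0,1)$, using moment bounds for transformed order statistics. Our first step plays the role of those bounds. \citet{BL} study moments of the empirical Wasserstein distance on the line, and \citet{BK} characterize convergence of the quantile process in $L^1(0,1)$.

Several of our ingredients are classical, and we include their proofs because they are short. Lemma~\ref{lem:binom} combines the averaging device of \citet{H63} with a square root bound for binomial tails of the type found by \citet{Okamoto}. Lemma~\ref{lem:fidi} is the usual inversion argument for sample quantiles; for $U$-quantiles see \citet{Serfling} and \citet{CS}. Lemma~\ref{lem:int} is a simple case of a principle of \citet{Grinblat} and \citet{CK}, which we derive by importance sampling. The use of directional derivatives in the delta method follows \citet{Shapiro}. What we add is the observation that both conditions make $Q_i$ Lipschitz at each level with respect to a Hellinger-type distance (Lemma~\ref{lem:lip}), and that the tail bound this yields is enough for the whole theorem.

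\subsection{Organization}

Section~\ref{sec:main} states the results. Appendix~\ref{app:point} carries out the first two steps. Appendix~\ref{app:proofs} contains the third step and deduces the limit laws.

\section{Theory: Main Results}\label{sec:main}

\subsection{Finite Sample Bounds}

The following inequality holds at every level $t\in I$, however close to $0$ or $1$.

\begin{proposition}\label{prop:tail}
Assume Condition~\ref{cond:A} or Condition~\ref{cond:B}. There is a function $\sigma:I\to(0,\infty)$ such that
\begin{equation}\label{eq:tail}
\PP\bigl(|Y_{i,n}(t)|>a\bigr)\le2\exp\Bigl(-\frac{a^2}{3\sigma(t)^2}\Bigr)
\end{equation}
for all $i$, $n\ge2$, $t\in I$ and $a>0$. Under Condition~\ref{cond:A}, $\sigma$ is constant. Under Condition~\ref{cond:B}, $\sigma(t)=C\min(t,1-t)^{-\kappa}$ with $0<\kappa<1/\theta$, so that $\int_I\sigma^\theta<\infty$.
\end{proposition}

The proof is in Appendix~\ref{app:tail}. Integrating \eqref{eq:tail} gives, with $\|x\|=\max_i|x_i|$,
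\begin{equation}\label{eq:mom}
\sup_n\E\|\Y_n(t)\|^r\le C_r\,\sigma(t)^r,\qquad t\in I,\ r\ge1 .
\end{equation}

\subsection{Limit Distribution under the Null}

For $t\in I$ and $z\in\mathcal X_1\times\dots\times\mathcal X_m$, let $g_{i,t}(z)$ be the $\mu_i$-measure of the closed ball with center $z_i$ and radius $Q_i(t)$. Let $\G=(\G_1,\dots,\G_m)$ be the centered Gaussian process on $I$ with
\begin{equation}\label{eq:cov}
\Cov\bigl(\G_i(t),\G_j(s)\bigr)=\frac{4\Cov\bigl(g_{i,t}(X_1),g_{j,s}(X_1)\bigr)}{u_i(Q_i(t))\,u_j(Q_j(s))}.
\end{equation}
This is the limit process of \citet{SROM}. For $s<t$, the function $g_{i,t}-g_{i,s}$ takes values in $[0,1]$ and has mean $t-s$, hence variance at most $t-s$. By Kolmogorov's criterion, applied to the Gaussian process $u_i(Q_i(t))\G_i(t)$, we may take $\G$ to have continuous paths.

\begin{theorem}\label{thm:null}
Let $p\ge1$ and $T^p_\beta=0$. Under Condition~\ref{cond:A}, or under Condition~\ref{cond:B} with $\theta=p$,
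\[
n^{p/2}\,T^p_{\beta,n}\rightsquigarrow\frac1m\sum_{i=1}^m\int_\beta^{1-\beta}\bigl|\G_i(t)-\Lambda_p(\G(t))\bigr|^p\diff t .
\]
\end{theorem}

The proof is in Appendix~\ref{app:null}.

\subsection{Limit Distribution under the Alternative}

Put $\Delta_i(t)=Q_i(t)-\Lambda_p(\Q(t))$. The case $p=1$ needs one more definition. Given $x,v\in\R^m$, list the indices as $\pi(1),\dots,\pi(m)$ in increasing order of $x_i$, breaking ties in increasing order of $v_i$. Set
\begin{equation}\label{eq:psi}
\psi_x(v)=\tfrac12\bigl(v_{\pi(l_-)}+v_{\pi(l_+)}\bigr).
\end{equation}
This is the map called $\psi^1_x$ by \citet{SROM}.

\begin{theorem}\label{thm:alt}
Assume Condition~\ref{cond:A}, or Condition~\ref{cond:B} with $\theta=1$.
\begin{enumerate}
\item For $p>1$,
\[
\sqrt n\,\bigl(T^p_{\beta,n}-T^p_\beta\bigr)\rightsquigarrow\frac pm\sum_{i=1}^m\int_\beta^{1-\beta}|\Delta_i(t)|^{p-1}\sgn(\Delta_i(t))\,\G_i(t)\diff t .
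\]
\item For $p=1$, with $R_i(t)=\G_i(t)-\psi_{\Q(t)}(\G(t))$ and $\sgn(0)=0$,
\[
\sqrt n\,\bigl(T^1_{\beta,n}-T^1_\beta\bigr)\rightsquigarrow\frac1m\sum_{i=1}^m\int_\beta^{1-\beta}\Bigl[\sgn(\Delta_i(t))R_i(t)+\ind(\Delta_i(t)=0)\,|R_i(t)|\Bigr]\diff t .
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:alt}. The limit in (a) is linear in $\G$, hence centered normal. The proofs also show that all the limiting integrals converge absolutely almost surely.

\begin{remark}[Different sample sizes]
Suppose that the spaces are sampled independently with sizes $n_i\to\infty$. Let $\bar n=(\sum_i1/n_i)^{-1}$ and assume $\bar n/n_i\to\lambda_i$. The variables $\sqrt{\bar n/n_i}\,Y_{i,n_i}(t)$ still satisfy \eqref{eq:tail}, because $\bar n\le n_i$. The same proofs therefore give both theorems with $\bar n$ in place of $n$ and $\sqrt{\lambda_i}\,\G_i$ in place of $\G_i$.
\end{remark}

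\subsection{Local Power Analysis}

Let $\mu=\mu_1\otimes\dots\otimes\mu_m$, and let $\nu_{i,n}$ be probability measures on $\mathcal X_i$. Suppose that $\mu_i$ and $\nu_{i,n}$ have densities $f_i$ and $f_{i,n}$ with respect to a $\sigma$-finite measure $\eta_i$, and that for some measurable $h_i$,
\begin{equation}\label{eq:dqm}
\int\Bigl[\sqrt n\,\bigl(\sqrt{f_{i,n}}-\sqrt{f_i}\bigr)-\tfrac12h_i\sqrt{f_i}\Bigr]^2\diff\eta_i\longrightarrow0,\qquad i=1,\dots,m .
\end{equation}

\begin{theorem}\label{thm:local}
Let $\mu$ satisfy the assumptions of Theorem~\ref{thm:null}, and assume \eqref{eq:dqm}. If the $n$ observations are drawn from $\nu_{1,n}\otimes\dots\otimes\nu_{m,n}$, then
\[
n^{p/2}\,T^p_{\beta,n}\rightsquigarrow\int_\beta^{1-\beta}H\bigl(\G(t)+b(t)\bigr)\diff t,\qquad
b_i(t)=-\frac{2\int g_{i,t}(z)\,h_i(z_i)\diff\mu(z)}{u_i(Q_i(t))}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:local}.

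\appendix
\section*{Appendix}
\subsection*{Notation}

The symbol $\rightsquigarrow$ means convergence in distribution in a Euclidean space. Constants $C$ may change from line to line and never depend on $n$, $s$ or $t$. We set $k=\lfloor n/2\rfloor$, so that $k\ge n/3$, and
\[
\rho(s,t)=\max\bigl\{|\sqrt s-\sqrt t|,\ |\sqrt{1-s}-\sqrt{1-t}|\bigr\},\qquad s,t\in[0,1].
\]
For a symmetric kernel $K$, let $S_n(K)=\binom n2^{-1}\sum_{j<l}K(X_j,X_l)$. We use the central limit theorem of \citet[Theorem 7.1]{H48}: for finitely many square integrable kernels $K_j$, the variables $\sqrt n\,(S_n(K_j)-\E S_n(K_j))$ converge jointly to a centered normal vector with covariances $4\Cov(\bar K_j(X_1),\bar K_l(X_1))$, where $\bar K(z)=\E K(z,X_2)$.

\section{Pointwise Behavior of the Quantile Process}\label{app:point}

Both results of this section come from the equivalence
\begin{equation}\label{eq:switch}
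Q_{i,n}(t)\le y\iff U_{i,n}(y)\ge t ,
\end{equation}
whose right side concerns a $U$-statistic with a $\{0,1\}$-valued kernel.

\subsection{Proof of Proposition~\ref{prop:tail}}\label{app:tail}

\begin{lemma}\label{lem:binom}
Let $S=S_n(K)$ for a $\{0,1\}$-valued kernel $K$, and let $s=\E S$. Then $\Var S\le s/k$, and
\[
\PP\bigl((S-t)(t-s)\ge0\bigr)\le e^{-k\rho(s,t)^2},\qquad 0<t<1 .
\]
\end{lemma}

\begin{proof}
The variable $kS$ is the average, over all permutations $\pi$ of $\{1,\dots,n\}$, of the sums $\sum_{j\le k}K(X_{\pi(2j-1)},X_{\pi(2j)})$. Each sum is distributed as $B\sim\mathrm{Bin}(k,s)$. By Jensen's inequality, $\E\varphi(kS)\le\E\varphi(B)$ for convex $\varphi$. This gives the variance bound.

If $s\in\{0,1\}$, the event in question is null. Otherwise put $\zeta=\sqrt{t/s}$. On the event we have $\zeta^{k(S-t)}\ge1$. By Markov's inequality and $\log\zeta\ge1-1/\zeta$, its probability is at most
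\[
\zeta^{-kt}(1-s+s\zeta)^k\le\exp\bigl(ks(\zeta-1)-kt(1-1/\zeta)\bigr)=\exp\bigl(-k(\sqrt s-\sqrt t)^2\bigr).
\]
Replacing $(K,s,t)$ by $(1-K,1-s,1-t)$ leaves the event unchanged and yields the other term in $\rho$.
\end{proof}

\begin{lemma}\label{lem:lip}
Under Condition~\ref{cond:A} or Condition~\ref{cond:B}, there is a function $\sigma$ of the form stated in Proposition~\ref{prop:tail} such that
\[
|y-Q_i(t)|\le\sigma(t)\,\rho(U_i(y),t)\qquad\text{for all } i,\ t\in I,\ y\in[0,D_i].
\]
\end{lemma}

\begin{proof}
We drop the index $i$ and write $s=U(y)$. Under Condition~\ref{cond:A}, let $c>0$ be the minimum of $u$ on the given interval. Since $U$ is monotone and $|y-Q(t)|\le D$,
\[
2\rho(s,t)\ge|s-t|\ge c\min(|y-Q(t)|,\varepsilon)\ge c\min(1,\varepsilon/D)\,|y-Q(t)| .
\]

Under Condition~\ref{cond:B} we have $y=Q(s)$. Choose $\kappa\in(0,1/\theta)$ such that all the exponents $\gamma_{i,1},\gamma_{i,2}$ are at least $-\kappa-1/2$. Then $Q'(v)\le Cv^{-\kappa-1/2}$ on $(0,3/4]$. We claim that
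\begin{equation}\label{eq:lip}
|Q(s)-Q(t)|\le Ct^{-\kappa}\,|\sqrt s-\sqrt t|,\qquad 0<t\le1/2,\quad 0\le s\le1 .
\end{equation}
\begin{itemize}
\item If $t/4\le s\le3/4$, integrate the bound $Q'(v)\le C(t/4)^{-\kappa}v^{-1/2}$ between $s$ and $t$.
\item If $s>3/4$, the left side is at most $D$, while $t^{-\kappa}(\sqrt s-\sqrt t)\ge(\sqrt3-\sqrt2)/2$.
\item If $s<t/4$, then $\sqrt t-\sqrt s\ge\sqrt t/2$, so it suffices that $Q(t)\le Ct^{1/2-\kappa}$. For $\kappa<1/2$ this follows by integrating $Q'$ from $0$. For $\kappa\ge1/2$ it follows from $Q\le D$.
\end{itemize}
This proves \eqref{eq:lip}. For $t>1/2$, apply the same argument to $v\mapsto D-Q(1-v)$ at the points $1-s$ and $1-t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
Put $y_\pm=Q_i(t)\pm a/\sqrt n$, so that $U_i(y_-)<t\le U_i(y_+)$. By \eqref{eq:switch},
\[
\{|Y_{i,n}(t)|>a\}\subset\{U_{i,n}(y_+)<t\}\cup\{U_{i,n}(y_-)\ge t\}.
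\]
If $y_\pm\notin[0,D_i]$, the corresponding event on the right is null. Otherwise, Lemmas~\ref{lem:binom} and~\ref{lem:lip} bound its probability by
\[
\exp\bigl(-k\,\rho(U_i(y_\pm),t)^2\bigr)\le\exp\Bigl(-\frac{ka^2}{n\sigma(t)^2}\Bigr)\le\exp\Bigl(-\frac{a^2}{3\sigma(t)^2}\Bigr).\qedhere
\]
\end{proof}

\subsection{Joint Convergence at Finitely Many Levels}

\begin{lemma}\label{lem:fidi}
Under Condition~\ref{cond:A} or Condition~\ref{cond:B}, the finite-dimensional distributions of $(\Y_n(t))_{t\in I}$ converge to those of $\G$.
\end{lemma}

\begin{proof}
Fix $i$, $t\in I$ and $a\in\R$, and put $y=Q_i(t)$ and $y_n=y+a/\sqrt n$. By \eqref{eq:switch},
\[
\{Y_{i,n}(t)\le a\}=\{Z_n\le a\},\qquad\text{where}\quad Z_n=a-\frac{\sqrt n\,(U_{i,n}(y_n)-t)}{u_i(y)} .
\]
Up to sign, $U_{i,n}(y_n)-U_{i,n}(y)$ is a $U$-statistic with a $\{0,1\}$-valued kernel. Hence $\sqrt n\,(U_{i,n}(y_n)-U_{i,n}(y))$ has variance at most $3|U_i(y_n)-t|\to0$, by Lemma~\ref{lem:binom}. Its mean tends to $a\,u_i(y)$. Therefore
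\[
Z_n=-\frac{\sqrt n\,(U_{i,n}(y)-t)}{u_i(y)}+o_{\PP}(1).
\]
The kernel of $U_{i,n}(y)$ has $\bar K=g_{i,t}$. So, for any finite family of triples $(i,t,a)$, Hoeffding's theorem shows that the corresponding variables $Z_n$ converge jointly to the $\G_i(t)$. The joint distribution function of the $Y_{i,n}(t)$ thus converges to that of the $\G_i(t)$ at every continuity point of the latter.
\end{proof}

\section{Deferred Proofs of the Main Results}\label{app:proofs}

\subsection{Passing to the Integral}

\begin{lemma}\label{lem:int}
Let $W_n$ and $W$ be jointly measurable real processes on $I$, and let the finite-dimensional distributions of $W_n$ converge to those of $W$. Suppose that $\E W_n(t)^2\le w(t)^2$ for all $n$ and $t$, where $w>0$ is integrable. Then the paths of $W$ are almost surely integrable, and $\int_IW_n\rightsquigarrow\int_IW$.
\end{lemma}

\begin{proof}
After rescaling, $\int_Iw=1$. By Fatou's lemma, $\E W(t)^2\le w(t)^2$ as well. Hence $\E\int_I|V|\le1$ whenever $V$ is one of the processes $W_n$, $W$. Draw i.i.d.\ levels $\tau_1,\dots,\tau_N$ with density $w$, independent of the processes, and put
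\[
A_N(V)=\frac1N\sum_{j=1}^N\frac{V(\tau_j)}{w(\tau_j)} .
\]
Given $V$, this is an average of i.i.d.\ variables with mean $\int_IV$. Thus
\[
\E\Bigl(A_N(V)-\int_IV\Bigr)^2\le\frac1N\int_I\frac{\E V(t)^2}{w(t)}\diff t\le\frac1N .
\]
Let $\varphi$ be bounded and $1$-Lipschitz. For fixed $N$, we have $\E\varphi(A_N(W_n))\to\E\varphi(A_N(W))$, by conditioning on the levels and dominated convergence. It follows that
\[
\limsup_{n\to\infty}\Bigl|\E\varphi\Bigl(\int_IW_n\Bigr)-\E\varphi\Bigl(\int_IW\Bigr)\Bigr|\le\frac2{\sqrt N}.
\]
Now let $N\to\infty$.
\end{proof}

The process $\Y_n$ is jointly measurable, since $Q_{i,n}(t)$ is the order statistic of rank $\lceil t\binom n2\rceil$ of the observed distances. The function $H$ is finite and convex, being a partial minimum of a nonnegative, jointly convex function. Consequently it is Lipschitz on bounded sets, the one-sided derivative
\[
H'(x;v)=\lim_{\delta\downarrow0}\frac{H(x+\delta v)-H(x)}\delta
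\]
exists, and $H'(x;v)\ge-H'(x;-v)$ \citep[Theorems 10.4 and 23.1]{Rock}. As a pointwise limit of continuous functions, $H'$ is Borel measurable in $(x,v)$.

\subsection{Convergence under the Null Hypothesis}\label{app:null}

\begin{proof}[Proof of Theorem~\ref{thm:null}]
Since $T^p_\beta=0$, the coordinates of $\Q(t)$ agree for almost every $t\in I$. By \eqref{eq:H}, $H$ is homogeneous of degree $p$ and does not change when the same constant is added to all coordinates. Hence
\[
n^{p/2}\,T^p_{\beta,n}=\int_IW_n(t)\diff t,\qquad W_n(t)=H(\Y_n(t)).
\]
By Lemma~\ref{lem:fidi} and continuity of $H$, the finite-dimensional distributions of $W_n$ converge to those of $H(\G)$. Taking $y=0$ in \eqref{eq:H} shows that $0\le H(x)\le\|x\|^p$, so \eqref{eq:mom} gives $\E W_n(t)^2\le C\sigma(t)^{2p}$. As $\sigma^p$ is integrable, Lemma~\ref{lem:int} completes the proof.
\end{proof}

\subsection{Convergence under the Alternative}\label{app:alt}

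\begin{proof}[Proof of Theorem~\ref{thm:alt}]
This time we write
\[
\sqrt n\,\bigl(T^p_{\beta,n}-T^p_\beta\bigr)=\int_IW_n(t)\diff t,\qquad
W_n(t)=\sqrt n\,\Bigl[H\Bigl(\Q(t)+\frac{\Y_n(t)}{\sqrt n}\Bigr)-H(\Q(t))\Bigr].
\]
Since $H$ is locally Lipschitz, $\sqrt n\,[H(x+v_n/\sqrt n)-H(x)]\to H'(x;v)$ whenever $v_n\to v$. By Lemma~\ref{lem:fidi} and the extended continuous mapping theorem in finite dimensions \citep[Theorem 18.11]{vdV}, the finite-dimensional distributions of $W_n$ converge to those of $H'(\Q(t);\G(t))$.

Both $\Q_n(t)$ and $\Q(t)$ lie in the bounded set $\prod_i[0,D_i]$. Hence $|W_n(t)|\le C\|\Y_n(t)\|$, and \eqref{eq:mom} gives $\E W_n(t)^2\le C\sigma(t)^2$. As $\sigma$ is integrable, Lemma~\ref{lem:int} yields
\[
\sqrt n\,\bigl(T^p_{\beta,n}-T^p_\beta\bigr)\rightsquigarrow\int_IH'(\Q(t);\G(t))\diff t .
\]
It remains to compute $H'(x;v)$. Put $\Delta_i=x_i-\Lambda_p(x)$.

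\smallskip\noindent\textbf{Case $p>1$.}
Taking $y=\Lambda_p(x)$ in \eqref{eq:H} gives $H(x+\delta v)\le\frac1m\sum_i|\Delta_i+\delta v_i|^p$, with equality at $\delta=0$. Therefore
\[
H'(x;v)\le\ell(v):=\frac pm\sum_{i=1}^m|\Delta_i|^{p-1}\sgn(\Delta_i)\,v_i .
\]
Conversely, $H'(x;v)\ge-H'(x;-v)\ge-\ell(-v)=\ell(v)$. This proves (a).

\smallskip\noindent\textbf{Case $p=1$.}
For small $\delta>0$, the permutation $\pi$ in \eqref{eq:psi} sorts both $x$ and $x+\delta v$. Thus $\Lambda_1(x+\delta v)=\Lambda_1(x)+\delta\psi_x(v)$, and
\[
H(x+\delta v)=\frac1m\sum_{i=1}^m|\Delta_i+\delta R_i|,\qquad R_i=v_i-\psi_x(v).
\]
The right derivative of $|\Delta_i+\delta R_i|$ at $\delta=0$ is $\sgn(\Delta_i)R_i$ if $\Delta_i\ne0$, and $|R_i|$ otherwise. This proves (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}\label{app:local}

Put $h(z)=\sum_ih_i(z_i)$ and $\xi_n=n^{-1/2}\sum_{j\le n}h(X_j)$. Let $L_n$ be the likelihood ratio of the local alternative with respect to $\mu^{\otimes n}$. By \citet[Lemma 3.10.11]{vdVW}, applied to each of the $m$ independent samples, \eqref{eq:dqm} implies that $\int h_i\diff\mu_i=0$, that $\omega^2=\int h^2\diff\mu<\infty$, and that $\log L_n=\xi_n-\omega^2/2+o_\PP(1)$ under $\mu$.

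We first work under $\mu$. Note that $\xi_n=\sqrt n\,S_n(K)$ for $K(z,z')=(h(z)+h(z'))/2$. Including this kernel in the application of Hoeffding's theorem in Lemma~\ref{lem:fidi} shows that $(\xi_n,\Y_n)$ converges in finite-dimensional distributions to a centered Gaussian pair $(\xi,\G)$, with $\Var\xi=\omega^2$ and $\Cov(\G_i(t),\xi)=b_i(t)$. The proof of Lemma~\ref{lem:int} goes through with test functions $\varphi(\xi_n,\cdot)$, for $\varphi$ bounded and $1$-Lipschitz on $\R^2$. The argument of Appendix~\ref{app:null} then gives
\[
\bigl(n^{p/2}\,T^p_{\beta,n},\,L_n\bigr)\rightsquigarrow\Bigl(\int_IH(\G(t))\diff t,\ e^{\xi-\omega^2/2}\Bigr).
\]

Le Cam's first and third lemmas \citep[Lemma 6.4 and Theorem 6.6]{vdV} state that, if $(Z_n,L_n)\rightsquigarrow(Z,L)$ under the reference measures and $\E L=1$, then under the alternatives $Z_n$ converges to the law of $Z$ under $L\diff\PP$. Here $L=e^{\xi-\omega^2/2}$ has mean one. Under $L\diff\PP$, the process $\G$ is Gaussian with covariance \eqref{eq:cov} and mean $b$, so it has the law of $\G+b$. This proves the theorem. \qed

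\end{document}
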